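\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{A uniform proof of modal completeness for sublogics of the interpretability logic $\mathbf{IL}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\CL}{\mathbf{CL}}
\newcommand{\IL}{\mathbf{IL}}
\newcommand{\ILS}{\mathbf{IL}^-_{\mathrm{set}}}
\newcommand{\J}[1]{\mathbf{J#1}}
\newcommand{\R}[1]{\mathbf{R#1}}

\begin{document}

\maketitle

\begin{abstract}
Kurahashi and Okawa proved that twenty sublogics of the interpretability logic $\IL$ are decidable and complete with respect to finite generalized Veltman prestructures.
They also proved that twelve of them are complete with respect to finite Veltman prestructures, while the other eight are incomplete for that semantics.
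We give a short, self-contained proof of these results.
One construction, based on L\"ob's rule, yields generalized countermodels for all twenty logics.
It uses neither critical successors nor any case distinction on the logic, and it applies as well to arbitrary additional axioms without nested modalities.
One transformation of models then yields ordinary countermodels for the twelve logics.
\end{abstract}

\section{Introduction}

Interpretability logic adds to the provability logic $\GL$ a binary operator $\rhd$, which expresses relative interpretability between extensions of a theory.
Its basic system $\IL$ is obtained from $\GL$ by adding the following schemata:
\begin{description}
	\item [$\J{1}$] $\Box (A \to B) \to A \rhd B$;
	\item [$\J{2}$] $(A \rhd B) \land (B \rhd C) \to A \rhd C$;
	\item [$\J{3}$] $(A \rhd C) \land (B \rhd C) \to (A \lor B) \rhd C$;
	\item [$\J{4}$] $A \rhd B \to (\Diamond A \to \Diamond B)$;
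	\item [$\J{5}$] $\Diamond A \rhd A$.
\end{description}
Leaving out $\J{5}$ gives the conservativity logic $\CL$.
Completeness with respect to finite relational frames is due to de Jongh and Veltman \cite{dJV90} for $\IL$, and to Ignatiev \cite{Ign91} for $\CL$.

Visser \cite{Vis88} considered a wider class of frames, the Veltman prestructures or $\IL^-$-frames.
Kurahashi and Okawa \cite{KO21} axiomatized their logic $\IL^-$ and studied its extensions by $\J{1}$, $\J{2}$, $\J{4}$, $\J{5}$ and two further schemata:
\begin{description}
	\item [$\J{2}_+$] $(A \rhd (B \lor C)) \land (B \rhd C) \to A \rhd C$;
	\item [$\J{4}_+$] $\Box(A \to B) \to (C \rhd A \to C \rhd B)$.
\end{description}
For this purpose they also introduced $\ILS$-frames, a version of Verbrugge's generalized Veltman frames \cite{Ver92}.
Their twenty logics fall into two groups.
\begin{description}
	\item [Group I] The twelve logics obtained from $\IL^-$, $\IL^-(\J{4}_+)$ or $\IL^-(\J{2}_+)$ by adding any subset of $\{\J{1}, \J{5}\}$. Among them are $\CL$ and $\IL$.
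	\item [Group II] The eight logics obtained from $\IL^-(\J{4})$ by adding any subset of $\{\J{1}, \J{5}\}$, or from $\IL^-(\J{2})$ by adding any subset of $\{\J{4}_+, \J{5}\}$.
\end{description}

\begin{thm}[Kurahashi and Okawa \cite{KO21}]\label{Main}\leavevmode
\begin{enumerate}
	\item All twenty logics are complete with respect to finite $\ILS$-frames, and are decidable.
	\item The logics in Group I are complete with respect to finite $\IL^-$-frames.
	\item The logics in Group II are not complete with respect to $\IL^-$-frames.
\end{enumerate}
\end{thm}

The proof in \cite{KO21} develops the method of de Jongh and Veltman.
It establishes existence lemmas for critical successors, in several variants according to the available axioms.
It then carries out four model constructions, in most of which the relations $S_x$ are defined by further cases on the logic.
For $\IL$ and several of its extensions, Mikec and Vukovi\'c \cite{MV20} found short completeness proofs with respect to generalized frames.
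These rest on the labelled existence lemmas of B\'ilkov\'a, Goris and Joosten \cite{BGJ04}, and finite models are obtained by a separate filtration.

We prove Theorem \ref{Main} without any existence lemma concerning $\rhd$.
The idea is to choose finitely many worlds, together with formulas $\chi_y$ which define them and which form a partition provably in the logic.
Every set $V$ of worlds is then named by a formula $\chi(V)$, and we can simply let $y S_x V$ mean that $x R y$ and $\chi_y \rhd \chi(V) \in x$.
An axiom without nested modalities is automatically valid in the resulting frame.
This way of validating axioms goes back to Lewis \cite{Lew74}.
Lewis's argument does not cover L\"ob's axiom or $\J{5}$, and our contribution is a choice of partition which takes care of both (Lemma \ref{Part}).
Its use of L\"ob's rule is akin to the selection of maximal points in Fine \cite{Fin85} and in \cite{MV20}.

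To obtain $\IL^-$-frames we transform the generalized models.
For $\IL$, transformations of this kind are due to Verbrugge \cite{Ver92} and Vukovi\'c \cite{Vuk08} (see also \cite{JMMV20,Per23}), and this route to the completeness of $\IL$ is pointed out in \cite{MV20}.
We give a variant which preserves each of $\J{1}$, $\J{2}_+$, $\J{4}_+$ and $\J{5}$.
For incompleteness we follow the argument of \cite{KO21}, with smaller frames.

Section \ref{Sec:Pre} fixes the logics and their semantics, and Section \ref{Sec:Lem} constructs the partition.
The three clauses of Theorem \ref{Main} are proved in Sections \ref{Sec:GCompl}, \ref{Sec:Compl} and \ref{Sec:Incompl}, respectively.
Section \ref{Sec:CR} comments on the scope and the cost of the method.

\section{The logic $\IL^-$ and its extensions}\label{Sec:Pre}

Formulas are built from variables, $\top$ and $\bot$ by the Boolean connectives, $\Box$ and $\rhd$.
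We write $\Diamond A$ for $\neg \Box \neg A$.

\begin{defn}
The axioms of $\IL^-$ are the tautologies and the instances of $\Box(A \to B) \to (\Box A \to \Box B)$, $\Box(\Box A \to A) \to \Box A$, $\J{3}$ and
\begin{description}
	\item [$\J{6}$] $\Box A \leftrightarrow (\neg A) \rhd \bot$.
\end{description}
Its rules are Modus Ponens, Necessitation and
\[
	\R{1}\ \ \dfrac{A \to B}{C \rhd A \to C \rhd B}, \qquad \R{2}\ \ \dfrac{A \to B}{B \rhd C \to A \rhd C}.
\]
An \textit{extension} of $\IL^-$ is a logic $\IL^-(\Sigma)$, which has the same rules and has a set $\Sigma$ of schemata as additional axioms.
\end{defn}

In any extension, provably equivalent formulas may be substituted for one another, and we do so tacitly.
We use two standard facts about $\GL$ (see \cite{Boo93}), which hold in every extension $L$.
The first is $L \vdash \Diamond \Diamond A \to \Diamond A$.
The second is \textit{L\"ob's rule}: if $L \vdash \Box A \to A$, then $L \vdash A$.

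\begin{prop}\label{Basic}\leavevmode
\begin{enumerate}
	\item $\IL^-$ proves $\Box \neg A \leftrightarrow A \rhd \bot$ and $\Box \neg A \to A \rhd B$.
	\item $\IL^-(\J{2}_+)$ proves $\J{2}$ and $\J{4}_+$.
	\item $\CL$ and $\IL$ have the same theorems as $\IL^-(\J{1}, \J{2}_+)$ and $\IL^-(\J{1}, \J{2}_+, \J{5})$, respectively.
\end{enumerate}
\end{prop}
\begin{proof}
1. Use $\J{6}$, and then $\R{1}$.

2. By $\R{1}$, $A \rhd B$ implies $A \rhd (B \lor C)$, which gives $\J{2}$.
For $\J{4}_+$, note that $\Box(A \to B)$ implies $(A \land \neg B) \rhd B$ by 1, and that $C \rhd A$ implies $C \rhd ((A \land \neg B) \lor B)$ by $\R{1}$.
Now apply $\J{2}_+$.

3. In $\CL$ and $\IL$, the rules $\R{1}$ and $\R{2}$ are derivable from $\J{1}$ and $\J{2}$, and $\J{6}$ follows from $\J{1}$ and $\J{4}$.
Also $\J{1}$ and $\J{3}$ give $B \rhd C \to (B \lor C) \rhd C$, so $\J{2}_+$ follows from $\J{2}$.
Conversely, $\J{2}_+$ gives $\J{2}$, whose instance $C = \bot$ gives $\J{4}$ by 1.
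\end{proof}

\begin{defn}
Let $R$ be a transitive, conversely well-founded relation on a non-empty set $W$, and put $R[x] := \{y : x R y\}$.
The triple $\langle W, R, \{S_x\}_{x \in W} \rangle$ is
\begin{itemize}
	\item an \textit{$\IL^-$-frame} if $S_x \subseteq R[x] \times W$ for all $x$;
	\item an \textit{$\ILS$-frame} if $S_x \subseteq R[x] \times (\mathcal{P}(W) \setminus \{\emptyset\})$ for all $x$, and $y S_x U$ implies $y S_x V$ whenever $U \subseteq V \subseteq W$ (Monotonicity).
\end{itemize}
A satisfaction relation $\Vdash$ on an $\ILS$-frame obeys the Boolean clauses and the following ones, where $[A] := \{x : x \Vdash A\}$:
\begin{itemize}
	\item $x \Vdash \Box A \iff R[x] \subseteq [A]$;
	\item $x \Vdash A \rhd B \iff y S_x [B]$ for every $y \in R[x] \cap [A]$.
\end{itemize}
On an $\IL^-$-frame we use the same clauses, reading $y S_x V$ as ``$y S_x z$ for some $z \in V$''.
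In this way $\IL^-$-frames are special $\ILS$-frames.
\end{defn}

By Monotonicity, the clause for $\rhd$ is equivalent to the usual one, which asks for some $V \subseteq [B]$ with $y S_x V$.
A formula is \textit{valid} in a frame if it holds at every point under every satisfaction relation.
A \textit{frame for $L$} is one in which all axioms of $L$ are valid.
A logic $L$ is \textit{complete} with respect to a kind of frames if its theorems are exactly the formulas valid in all frames for $L$ of that kind.

It is convenient to use a set $V \subseteq W$ as a formula, namely as a fresh variable with truth set $V$.
A scheme is valid in a frame if and only if it holds everywhere whenever its letters are replaced by sets.
In this notation,
\begin{equation}\label{Single}
	y S_x V \iff x R y \text{ and } x \Vdash \{y\} \rhd V.
\end{equation}

\begin{prop}\label{Sound}
If $L$ is an extension of $\IL^-$, then every theorem of $L$ is valid in every frame for $L$.
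Every $\ILS$-frame is a frame for $\IL^-$.
\end{prop}
\begin{proof}
The axioms and rules of $\GL$ are treated as usual.
The clause for $A \rhd B$ is a condition on each point of $R[x] \cap [A]$, which accounts for $\J{3}$ and $\R{2}$.
Monotonicity accounts for $\R{1}$, and $\J{6}$ is valid because $y S_x \emptyset$ never holds.
\end{proof}

\section{A lemma on finite partitions}\label{Sec:Lem}

The following lemma uses only the $\GL$ part of the logic.
Maximal consistent sets are taken in the full language.

\begin{lem}\label{Part}
Let $L$ be a consistent extension of $\IL^-$, and let $\Phi$ be a finite set of formulas.
There are a finite non-empty set $W$ of maximal $L$-consistent sets and formulas $\chi_x$ $(x \in W)$ such that, with
\[
	x R y :\iff \Diamond \chi_y \in x,
\]
the following hold for all $x, y \in W$:
\begin{enumerate}
	\item $\chi_x \in x$, and for each $B \in \Phi$, $L \vdash \chi_x \to B$ or $L \vdash \chi_x \to \neg B$;
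	\item $L \vdash \bigvee_{z \in W} \chi_z$, and $L \vdash \neg(\chi_x \land \chi_y)$ if $x \neq y$;
	\item if $x R y$, then $L \vdash \chi_x \to \Diamond \chi_y$;
	\item $R$ is transitive and irreflexive.
\end{enumerate}
\end{lem}
\begin{proof}
We choose sets $x_n$ and formulas $\chi_n = \chi_{x_n}$ one at a time.
At stage $n$, let $D_n := \bigvee_{i < n} \chi_i$, so that $D_0 = \bot$.
If $L \vdash D_n$, we stop.
Otherwise $L \nvdash \Box D_n \to D_n$ by L\"ob's rule, and we take a maximal $L$-consistent set $x_n$ containing $\Box D_n$ and $\neg D_n$.
Put
\[
	\chi_n := \bigwedge_{B \in \Phi \cap x_n} B \ \land \bigwedge_{B \in \Phi \setminus x_n} \neg B \ \land\ \neg D_n \ \land \bigwedge_{i < n,\ \Diamond \chi_i \in x_n} \Diamond \chi_i.
\]
Let $W$ consist of all the $x_n$ so chosen.

Clause 1 is clear.
The conjuncts $\neg D_n$ make the $\chi_n$ pairwise inconsistent, so the $x_n$ are distinct.
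If $m \geq n$, then $L \vdash D_n \to \neg \chi_m$, and hence $\Box \neg \chi_m \in x_n$.
Thus $x_n R x_m$ implies $m < n$.
Consequently $R$ is irreflexive, and clause 3 holds by the definition of $\chi_n$.
If $x R y R z$, then $\Diamond \Diamond \chi_z \in x$ by clause 3, and so $x R z$.

It remains to show that the process stops, since $W$ is then finite and clause 2 holds.
Observe that
\begin{equation}\label{New}
	\text{if } m < n \text{ and } \Phi \cap x_m = \Phi \cap x_n, \text{ then } R[x_m] \nsubseteq R[x_n].
\end{equation}
Otherwise every conjunct of $\chi_m$ would belong to $x_n$, contrary to $\neg D_n \in x_n$.

If $x_n R x_m$, then $m < n$ and $R[x_m] \subseteq R[x_n]$, so $\Phi \cap x_m \neq \Phi \cap x_n$ by (\ref{New}).
Hence an $R$-chain has at most $2^{|\Phi|}$ elements.
Call the greatest length of an $R$-chain starting at $x$ the \textit{height} of $x$.
By (\ref{New}) again, $x$ is determined by the pair $\langle \Phi \cap x, R[x] \rangle$.
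So if there are $k$ points of height less than $h$, there are at most $2^{|\Phi|} \cdot 2^k$ points of height $h$.
As the heights are bounded, $W$ is finite.
\end{proof}

For $V \subseteq W$, put $\chi(V) := \bigvee_{y \in V} \chi_y$.
Clauses 1--3 immediately give the following properties.
\begin{description}
	\item [(P1)] $\chi(V) \in x$ if and only if $x \in V$. Up to provable equivalence in $L$, the map $\chi$ commutes with the Boolean operations.
	\item [(P2)] $L \vdash B \leftrightarrow \chi(\{x \in W : B \in x\})$ for each $B \in \Phi$.
	\item [(P3)] $L \vdash \chi(\{x \in W : R[x] \cap V \neq \emptyset\}) \to \Diamond \chi(V)$.
\end{description}

\section{Modal completeness with respect to $\ILS$-frames}\label{Sec:GCompl}

A scheme is \textit{non-iterative} if no modal operator occurs in it within the scope of another.
The schemata $\J{1}$, $\J{2}$, $\J{2}_+$, $\J{4}$ and $\J{4}_+$ are non-iterative, so the next theorem applies to all twenty logics.

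\begin{thm}\label{GCT}
Let $L = \IL^-(\Sigma)$, where each member of $\Sigma$ is non-iterative or is $\J{5}$.
For every formula $A$, the following are equivalent:
\begin{enumerate}
	\item $L \vdash A$.
	\item $A$ is valid in all $\ILS$-frames for $L$.
	\item $A$ is valid in all finite $\ILS$-frames for $L$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{Sound}, only $(3 \Rightarrow 1)$ needs proof.
Suppose $L \nvdash A$.
Apply Lemma \ref{Part} to the set $\Phi$ of subformulas of $A$, and define
\[
	y S_x V :\iff x R y \text{ and } \chi_y \rhd \chi(V) \in x, \qquad x \Vdash p :\iff p \in x.
\]
Monotonicity follows from $\R{1}$.
Also $y S_x \emptyset$ is impossible, since $\chi_y \rhd \bot \in x$ implies $\Diamond \chi_y \notin x$.
So $F := \langle W, R, \{S_x\}_{x \in W} \rangle$ is a finite $\ILS$-frame.

\begin{lem}\label{Transfer}
For all $x \in W$ and $U, V \subseteq W$,
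\[
	x \Vdash \Box U \iff \Box \chi(U) \in x, \qquad x \Vdash U \rhd V \iff \chi(U) \rhd \chi(V) \in x.
\]
\end{lem}
\begin{proof}
We have $R[x] \subseteq U$ if and only if $\Box \neg \chi_y \in x$ for all $y \notin U$.
By (P1), this is equivalent to $\Box \chi(U) \in x$.

By $\J{3}$ and $\R{2}$, we have $\chi(U) \rhd \chi(V) \in x$ if and only if $\chi_y \rhd \chi(V) \in x$ for all $y \in U$.
(For $U = \emptyset$, use Proposition \ref{Basic}.1.)
If $y \notin R[x]$, then $\Box \neg \chi_y \in x$, so $\chi_y \rhd \chi(V) \in x$ holds automatically by Proposition \ref{Basic}.1.
The condition therefore says exactly that $y S_x V$ for all $y \in R[x] \cap U$.
\end{proof}

\begin{lem}\label{Valid}
$F$ is a frame for $L$.
\end{lem}
\begin{proof}
Let $B(p_1, \ldots, p_k)$ be a non-iterative scheme in $\Sigma$, and let $V_1, \ldots, V_k \subseteq W$.
The scheme is a Boolean combination of letters and of formulas $\Box C$ and $C \rhd D$, where $C$ and $D$ contain no modal operator.
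So (P1) and Lemma \ref{Transfer} give
\[
	x \Vdash B(V_1, \ldots, V_k) \iff B(\chi(V_1), \ldots, \chi(V_k)) \in x.
\]
The right-hand side holds because that formula is an axiom of $L$.

If $\J{5} \in \Sigma$, then $L \vdash \Diamond \chi(V) \rhd \chi(V)$.
By (P3) and $\R{2}$, $L \vdash \chi([\Diamond V]) \rhd \chi(V)$.
Hence $x \Vdash \Diamond V \rhd V$ for all $x$ by Lemma \ref{Transfer}.
\end{proof}

\begin{lem}[Truth Lemma]
For all $B \in \Phi$ and $x \in W$, $x \Vdash B$ if and only if $B \in x$.
\end{lem}
\begin{proof}
We use induction on $B$, the Boolean cases being trivial.
If the claim holds for $C \in \Phi$, then $L \vdash C \leftrightarrow \chi([C])$ by (P2).
The cases of $\Box$ and $\rhd$ are therefore instances of Lemma \ref{Transfer}.
\end{proof}

Since $L \nvdash A$, (P2) shows that $A \notin x$ for some $x \in W$.
Then $x \nVdash A$.
\end{proof}

\begin{cor}\label{Dec}
If $\Sigma$ in Theorem \ref{GCT} is finite, then $L$ is decidable.
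In particular, the twenty logics are decidable.
\end{cor}
\begin{proof}
The theorems of $L$ can be enumerated effectively.
So can the non-theorems, by Theorem \ref{GCT}, because one can check whether a finite frame validates finitely many given schemata and refutes a given formula.
\end{proof}

\section{Modal completeness with respect to $\IL^-$-frames}\label{Sec:Compl}

The remaining arguments are semantical.
We first record how to pick a single point out of a set reached by $S_x$.

\begin{lem}\label{Wit}
In an $\ILS$-frame $F$, suppose that $y S_x U$ holds and $y S_x V$ fails.
Then there is $z \in U \setminus V$ such that:
\begin{enumerate}
	\item if $\J{4}_+$ is valid in $F$, then $x R z$;
	\item if $\J{2}_+$ is valid in $F$, then $x R z$ and $z S_x V$ fails.
\end{enumerate}
\end{lem}
\begin{proof}
By (\ref{Single}), $x \Vdash \{y\} \rhd U$ and $x \nVdash \{y\} \rhd V$.
If $\J{2}_+$ is valid, then $x \nVdash (U \setminus V) \rhd V$, because $x \Vdash \{y\} \rhd ((U \setminus V) \lor V)$.
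This provides $z$ as in 2.
Otherwise, if $\J{4}_+$ is valid, then $x \nVdash \Box(U \to V)$, which provides $z$ as in 1.
If neither is valid, it suffices that $U \nsubseteq V$, which follows from Monotonicity.
\end{proof}

\begin{prop}\label{Unfold}
For every finite $\ILS$-frame $F$ there is a finite $\IL^-$-frame $F'$ such that:
\begin{enumerate}
	\item each of $\J{1}$, $\J{2}_+$, $\J{4}_+$ and $\J{5}$ that is valid in $F$ is valid in $F'$;
	\item every formula valid in $F'$ is valid in $F$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $F = \langle W, R, \{S_x\}_{x \in W} \rangle$.
Let $W'$ be the set of all pairs $u = \langle y, \sigma \rangle$ with $y \in W$ and $\sigma : W \to \mathcal{P}(W)$.
For such $u$ and for $x \in W$, put
\[
	\bar{u} := y, \qquad u_x := \begin{cases} \emptyset & \text{if } y S_x \sigma(x), \\ \sigma(x) & \text{otherwise.} \end{cases}
\]
Thus $\bar{u} S_x u_x$ always fails.
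We think of $u_x$ as a set which $u$ is forbidden to reach from the viewpoint of $x$.
Define
\[
	\langle y, \sigma \rangle R' \langle z, \rho \rangle :\iff y R z, \text{ and } \sigma(x) = \rho(x) \text{ whenever } x R y.
\]
Like $R$, this relation is transitive and irreflexive.
It has the following lifting property:
\begin{description}
	\item [(L)] If $\bar{t} = x$, $x R y$ and $y S_x V$ fails, then there is $u \in R'[t]$ with $\bar{u} = y$ and $u_x = V$.
\end{description}
Indeed, if $t = \langle x, \tau \rangle$, change the value of $\tau$ at $x$ to $V$, and pair the result with $y$.
Note that $V = \emptyset$ is always allowed in (L).

For $t \in W'$ with $\bar{t} = x$, let $u S'_t v$ hold if and only if
\begin{description}
	\item [(a)] $t R' u$ and $\bar{v} \notin u_x$;
	\item [(b)] $t R' v$, in case $\J{4}_+$ is valid in $F$;
	\item [(c)] $t R' v$ and $u_x \subseteq v_x$, in case $\J{2}_+$ is valid in $F$.
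\end{description}
Then $F' := \langle W', R', \{S'_t\}_{t \in W'} \rangle$ is a finite $\IL^-$-frame.
Throughout the rest of the proof, $x$ denotes $\bar{t}$.

1. Assume in each case that the scheme is valid in $F$.
\begin{itemize}
	\item $\J{4}_+$: By (b), $S'_t$ leads only to points of $R'[t]$.
	If $t$ satisfies $\Box(A \to B)$, then such a point satisfies $B$ whenever it satisfies $A$.
	So $\J{4}_+$ is valid in $F'$.

	\item $\J{2}_+$: By (a) and (c), $S'_t$ is a transitive relation on $R'[t]$.
	Let $t$ satisfy $A \rhd (B \lor C)$ and $B \rhd C$.
	From a point of $R'[t]$ satisfying $A$, we reach a point satisfying $C$ in one or two $S'_t$-steps, and hence in one.

	\item $\J{1}$: It suffices to show that $t R' u$ implies $u S'_t u$.
	By $\J{1}$ and (\ref{Single}) we have $\bar{u} S_x \{\bar{u}\}$, so $\bar{u} \notin u_x$ by Monotonicity.
	Conditions (b) and (c) are trivial.

	\item $\J{5}$: It suffices to show that $t R' u R' v$ implies $u S'_t v$.
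	We have $t R' v$ by transitivity.
	Since $x \Vdash \Diamond \{\bar{v}\} \rhd \{\bar{v}\}$ and $x R \bar{u} R \bar{v}$, we have $\bar{u} S_x \{\bar{v}\}$.
	Lemma \ref{Wit}, applied to $\{\bar{v}\}$ and $u_x$, gives $\bar{v} \notin u_x$.
	If $\J{2}_+$ is valid in $F$, it also shows that $\bar{v} S_x u_x$ fails.
	The functions in $u$ and $v$ agree at $x$, so in that case $u_x = \emptyset$ or $u_x = v_x$, and (c) holds.
\end{itemize}

2. Given $\Vdash$ on $F$, let $t \Vdash' p :\iff \bar{t} \Vdash p$.
Every point of $W$ has the form $\bar{t}$, so it suffices to prove by induction that $t \Vdash' B \iff \bar{t} \Vdash B$ for all formulas $B$.
The case of $\Box$ holds because $\{\bar{u} : t R' u\} = R[x]$ by (L).
We treat $C \rhd D$, taking truth sets in $F$.

$(\Rightarrow)$: Suppose $x \nVdash C \rhd D$, and take $y \in R[x] \cap [C]$ for which $y S_x [D]$ fails.
By (L) there is $u \in R'[t]$ with $\bar{u} = y$ and $u_x = [D]$.
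Then $u \Vdash' C$, and by (a), $v \nVdash' D$ whenever $u S'_t v$.
Hence $t \nVdash' C \rhd D$.

$(\Leftarrow)$: Suppose $x \Vdash C \rhd D$, $t R' u$ and $u \Vdash' C$.
Then $\bar{u} S_x [D]$ holds and $\bar{u} S_x u_x$ fails.
Take $z \in [D] \setminus u_x$ as in Lemma \ref{Wit}, and choose $v$ with $\bar{v} = z$ as follows.
If $\J{2}_+$ is valid in $F$, use (L) with $V = u_x$.
Otherwise, if $\J{4}_+$ is valid in $F$, use (L) with $V = \emptyset$.
If neither is valid, take any such $v$.
Then $u S'_t v$ and $v \Vdash' D$.
Hence $t \Vdash' C \rhd D$.
\end{proof}

\begin{thm}\label{CT}
Let $L = \IL^-(\Sigma)$ with $\Sigma \subseteq \{\J{1}, \J{2}_+, \J{4}_+, \J{5}\}$.
For every formula $A$, the following are equivalent:
\begin{enumerate}
	\item $L \vdash A$.
	\item $A$ is valid in all $\IL^-$-frames for $L$.
	\item $A$ is valid in all finite $\IL^-$-frames for $L$.
\end{enumerate}
\end{thm}
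\begin{proof}
Again only $(3 \Rightarrow 1)$ needs proof.
If $L \nvdash A$, then Theorem \ref{GCT} gives a finite $\ILS$-frame $F$ for $L$ in which $A$ is not valid.
By Proposition \ref{Unfold}, $F'$ is a finite $\IL^-$-frame for $L$ in which $A$ is not valid.
\end{proof}

This covers Group I, and in particular $\CL$ and $\IL$ by Proposition \ref{Basic}.3.

\section{Modal incompleteness with respect to $\IL^-$-frames}\label{Sec:Incompl}

As in \cite{KO21}, we show that $\IL^-$-frames cannot separate $\J{4}$ from $\J{4}_+$, or $\J{2}$ from $\J{2}_+$, although $\ILS$-frames can.

\begin{prop}\label{Same}
In an $\IL^-$-frame, the validity of $\J{4}$ implies that of $\J{4}_+$, and the validity of $\J{2}$ implies that of $\J{2}_+$.
\end{prop}
\begin{proof}
Let $\J{4}$ be valid.
If $y S_x z$, then $x$ satisfies $\{y\} \rhd \{z\}$ and $\Diamond \{y\}$, so $x R z$.
Thus $S_x$ leads only to points of $R[x]$, and $\J{4}_+$ follows.

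Let $\J{2}$ be valid, let $x$ satisfy $A \rhd (B \lor C)$ and $B \rhd C$, and let $y \in R[x] \cap [A]$.
Some $z$ with $y S_x z$ satisfies $B$ or $C$.
So $x \Vdash \{y\} \rhd B$ or $x \Vdash \{y\} \rhd C$, and by $\J{2}$ the former implies the latter.
Hence $x \Vdash A \rhd C$.
\end{proof}

\begin{prop}\label{Sep}
$\IL^-(\J{1}, \J{4}, \J{5}) \nvdash \J{4}_+$ and $\IL^-(\J{2}, \J{4}_+, \J{5}) \nvdash \J{2}_+$.
\end{prop}
\begin{proof}
We use two $\ILS$-frames with $W = \{x, a, b\}$, $R = \{\langle x, a \rangle, \langle x, b \rangle\}$ and $S_a = S_b = \emptyset$.
All the schemata in question hold trivially at $a$ and $b$.
Also $\J{5}$ holds at $x$, since neither $a$ nor $b$ has a successor.

For the first claim, let
\[
	a S_x V :\iff a \in V \text{ or } \{b, x\} \subseteq V, \qquad b S_x V :\iff b \in V.
\]
Then $\J{1}$ holds because $a S_x \{a\}$ and $b S_x \{b\}$, and $\J{4}$ holds because $y S_x V$ implies $V \cap R[x] \neq \emptyset$.
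But $x$ satisfies $\Box(\{b, x\} \to \{b\})$ and $\{a\} \rhd \{b, x\}$, and does not satisfy $\{a\} \rhd \{b\}$.
So $\J{4}_+$ fails.

For the second claim, let
\[
	a S_x V :\iff \{a, b\} \subseteq V, \qquad b S_x V :\iff a \in V.
\]
Then $\J{4}_+$ holds because these conditions depend only on $V \cap R[x]$.
For $\J{2}$, let $x$ satisfy $A \rhd B$ and $B \rhd C$, and let $y \in R[x] \cap [A]$.
From $y S_x [B]$ we get $a \in [B]$, hence $\{a, b\} \subseteq [C]$, and hence $y S_x [C]$.
But $x$ satisfies $\{a\} \rhd (\{b\} \lor \{a\})$ and $\{b\} \rhd \{a\}$, and does not satisfy $\{a\} \rhd \{a\}$.
So $\J{2}_+$ fails.

Both claims now follow from Proposition \ref{Sound}.
\end{proof}

\begin{cor}\label{Incompl}
No logic between $\IL^-(\J{4})$ and $\IL^-(\J{1}, \J{4}, \J{5})$, or between $\IL^-(\J{2})$ and $\IL^-(\J{2}, \J{4}_+, \J{5})$, endpoints included, is complete with respect to $\IL^-$-frames.
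\end{cor}
\begin{proof}
The scheme $\J{4}_+$, respectively $\J{2}_+$, is valid in all $\IL^-$-frames for such a logic by Proposition \ref{Same}, and is unprovable in it by Proposition \ref{Sep}.
\end{proof}

This covers Group II and finishes the proof of Theorem \ref{Main}.

\section{Concluding Remarks}\label{Sec:CR}

The frame in Theorem \ref{GCT} is defined without reference to the additional axioms.
These enter only in Lemma \ref{Valid}, so the construction can be reused for any scheme that can be verified there.
For example, $\Sigma$ may also contain either of the schemata
\[
	A \rhd B \to A \rhd (B \land \Box \neg A), \qquad A \rhd \Diamond A \to \Box \neg A.
\]
Indeed, (P1) and (P3) give $L \vdash \Box \neg \chi(U) \to \chi([\Box \neg U])$ and $L \vdash \chi([\Diamond U]) \to \Diamond \chi(U)$, and the validity of each scheme in $F$ then follows from its presence in $L$, by $\R{1}$ and Lemma \ref{Transfer}.
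Over $\IL$ the first scheme gives the logic $\mathbf{ILW}$, whose completeness with respect to finite Veltman frames was proved by de Jongh and Veltman \cite{dJV99}.

The price of the method is the size of the models.
The count in Lemma \ref{Part} bounds $|W|$ only by a tower of exponentials, whereas the constructions in \cite{KO21} give elementary bounds.
This does not affect Theorem \ref{Main}, but those constructions remain preferable when small countermodels are needed.

\end{document}
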